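# Flat deformations of non-projective symplectic varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

A normal complex space $X$ is called a symplectic variety if its regular part carries a closed non-degenerate holomorphic 2-form $\omega$ which extends holomorphically to a resolution ([Be]). Suppose that $X$ is compact, and let $\mathrm{Def}(X)$ be the Kuranishi space of all its flat deformations.

For a Kähler manifold, $\mathrm{Def}(X)$ is smooth by Bogomolov [Bo]. For a singular *projective* $X$, smoothness is due to Namikawa ([Na 1], [Na 2], combined with [BCHM]). He also showed that such an $X$ is smoothable exactly when it has a projective crepant resolution. Markman [Ma] described the resulting map of Kuranishi spaces as a quotient by a Weyl group.

A general deformation of a projective symplectic variety is not projective, so one would like to have these theorems without that hypothesis. For primitive Kähler symplectic varieties, Bakker and Lehn [B-L] developed the theory of *locally trivial* deformations, along which the singularities do not change. Here we treat all flat deformations. We assume only that $X$ belongs to Fujiki's class $\mathcal C$, that is, $X$ is bimeromorphic to a compact Kähler manifold. No condition is imposed on $h^{1,0}$, $h^{2,0}$ or $b_2$.

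Let $m$ be the number of exceptional prime divisors needed to resolve minimally the codimension 2 singularities of $X$. Our main result is:

**Theorem (5.3).** *Let $X$ be a compact symplectic variety in class $\mathcal C$. Then $\mathrm{Def}(X)$ is smooth of dimension*
$$b_2(X_{reg})+m-2h^2(X,\mathcal O_X).$$

The final step of the proof is the dimension comparison of [Na 1] and [Na 3]. One finds a smooth germ which is finite over $\mathrm{Def}(X)$ and whose dimension is at least that of the tangent space of $\mathrm{Def}(X)$. The local analysis along the codimension 2 singularities is quoted from [Na 3] in §1. In §2 we prove the required Hodge theory of $X_{reg}$ by a local argument which uses no metric on $X$.

In the projective case the smooth germ is the Kuranishi space of a $\mathbf Q$-factorial terminalization. A non-projective variety may have very few divisors, and we use a topological condition instead. In §3 we construct a crepant terminal model $\pi:Y\to X$ which has a relatively ample *cohomology class* and satisfies
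$$H^2(Y,\mathbf Q)=H^2(Y_{reg},\mathbf Q).$$
We call it a maximal model. The construction rests on the observation that an integral class on $Y_{reg}$, of whatever Hodge type, is locally the class of a Weil divisor, and that the small modifications attached to these local divisors glue. In §4 we show that every deformation of $Y$ is locally trivial. This leads to:

**Theorem (5.4).** *Let $Y\to X$ be a maximal model. Then $\psi:\mathrm{Def}(Y)\to \mathrm{Def}(X)$ is a Galois cover whose group is a product of Weyl groups, and $Y_t\cong X_{\psi(t)}$ for general $t$.*

**Corollary (5.5).** *A compact symplectic variety in class $\mathcal C$ is smoothable if and only if it has a crepant resolution with a relatively ample class. A compact Kähler symplectic variety is smoothable if and only if it has a crepant Kähler resolution.*

**Example.** (i) Let $X$ be the $d$-th symmetric product of an arbitrary K3 surface, $d\ge2$. Then $b_2(X_{reg})=22$ and $m=h^2(\mathcal O_X)=1$. Thus $\mathrm{Def}(X)$ is smooth of dimension 21, and $\psi$ is a double cover.

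(ii) Let $X=A/\{\pm1\}$ for a complex torus $A$ of dimension $2d\geq 4$. Then $X$ is its own maximal model. The space $\mathrm{Def}(X)$ has dimension $4d^2$ and contains no smoothing.

(iii) A Mukai flop of a Kähler symplectic manifold need not be Kähler ([Yo]). It remains in class $\mathcal C$, so the theorems apply to its normal bimeromorphic contractions.

## 1. Singularities in codimension two

**(1.1)** Throughout, $(X,\omega)$ is a connected compact symplectic variety of dimension $n$ in class $\mathcal C$. Its singularities are rational and Gorenstein. In particular $X$ is Cohen–Macaulay, so for a closed analytic subset $Z$ of codimension $\ge4$ we have
$$\mathcal H^i_Z(\mathcal O_X)=0\qquad(i\le3).\tag{1}$$
We shall use the following known results.

(A) On a complex space with rational singularities, every holomorphic form on the regular part extends to any resolution. Such forms admit a functorial pull-back along arbitrary holomorphic maps between spaces with rational singularities, which is the usual one over the regular part ([K-S]).

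(B) There is a closed analytic subset $Z\subset \mathrm{Sing}\,X$ of codimension $\geq4$ in $X$ such that $U:=X\setminus Z$ is, near each of its singular points, the product of a rational double point $S$ with $\mathbf C^{n-2}$ ([Ka]; see [B-L, §3] for the analytic setting). If $X$ is terminal, then $U=X_{reg}$.

Put $\Sigma:=\mathrm{Sing}\,U$. Let $\tilde U\to U$ be the minimal resolution and $m$ the number of its exceptional prime divisors. Write $\Theta$ for tangent sheaves, and put $\mathcal T^1_U:=\mathcal Ext^1(\Omega^1_U,\mathcal O_U)$.

The tangent space of $\mathrm{Def}(X)$ is $\mathbf T^1_X=\mathrm{Ext}^1(\Omega^1_X,\mathcal O_X)$. By (1) it does not change when $X$ is replaced by $U$. Hence there is an exact sequence
$$0\to H^1(U,\Theta_U)\to \mathbf T^1_X\to H^0(U,\mathcal T^1_U).\tag{2}$$

**(1.2)** Let $\mathfrak h$ and $W$ be the Cartan subalgebra and the Weyl group of the type of $S$. Let $\tilde S$ be the minimal resolution of $S$, and $T^1_S$ the space of first order deformations of $S$. The following statements are [Na 3, (1.3), (1.5), (3.1), (3.2), (4.2)]. Their proofs involve only analytic germs and monodromy along $\Sigma$, so they apply to our $U$.

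(a) Near each $p\in\Sigma$, the space $U$ is symplectically isomorphic to $S\times\mathbf C^{n-2}$ with the product form. We call this a Darboux chart.

(b) The Poisson deformation functors of the germs $S\times \mathbf C^{n-2}$ and $\tilde S\times\mathbf C^{n-2}$ are prorepresented by the completions of $\mathfrak h/W$ and $\mathfrak h$ at $0$. The universal families are the products of $\mathbf C^{n-2}$ with the semi-universal deformation of $S$ and with its simultaneous resolution. Blowing down corresponds to $\mathfrak h\to\mathfrak h/W$. The class of the symplectic form identifies $\mathfrak h$ with $H^2(\tilde S,\mathbf C)$.

(c) A symplectic automorphism of the germ acts on $\mathfrak h$ and $\mathfrak h/W$ through an automorphism of the Dynkin diagram.

(d) The first order deformations which underlie Poisson deformations form a local system $\mathcal H\subset\mathcal T^1_U$ on $\Sigma$. In a Darboux chart it is $T^1_S\otimes1\subset T^1_S\otimes\mathcal O_{\mathbf C^{n-2}}$. One has $\dim H^0(\Sigma,\mathcal H)=m$.

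For each connected component $B$ of $\Sigma$, fix a point $p_B\in B$. Denote by $\mathfrak h_B$ and $W_B$ the corresponding data, and by $\Gamma_B$ the finite group of diagram automorphisms given by the monodromy.

**Lemma (1.3).** *We have $H^0(U,\mathcal T^1_U)=H^0(\Sigma,\mathcal H)$. This space has dimension $m$.*

For projective $X$ this is [Na 3, (4.3)].

*Proof.* The normalization of $\bar B$ is compact, and the complement of $B$ in it has codimension $\ge2$. So holomorphic functions on $B$ are constant. The same holds on a connected finite étale cover of $B$, since a function there satisfies a monic equation over $\mathcal O(B)$. Consequently $H^0(\mathcal L\otimes\mathcal O_\Sigma)=H^0(\mathcal L)$ for every local system $\mathcal L$ on $\Sigma$ with finite monodromy.

Filter $\mathcal T^1_U$ by the powers of the ideal of $\Sigma$, and give $\mathcal H$ the induced filtration. In a Darboux chart one sees from (d) that $\mathrm{gr}^j\mathcal H\otimes\mathcal O_\Sigma\to \mathrm{gr}^j\mathcal T^1_U$ is an isomorphism. The monodromy of $\mathcal H$ is finite by (c). Therefore
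$$h^0(\mathcal T^1_U)\le\sum_j h^0(\mathrm{gr}^j\mathcal H)=h^0(\mathcal H)=m .$$
Q.E.D.

**Lemma (1.4).** *Suppose that a Poisson deformation of the germ $(U,p)$, $p\in\Sigma$, over an Artin local ring $A$ is trivial as a flat deformation. Then its classifying map $\mathrm{Spec}\,A\to\mathfrak h/W$ is zero.*

*Proof.* By induction on the length, we may assume that the map is zero modulo an ideal $J$ with $\mathfrak m_AJ=0$. It is then given by an element $w\in T^1_S\otimes J$, and the deformation is the translate of the trivial one by $w$.

An automorphism of the trivial deformation over $A/J$ is the exponential of a vector field, so it lifts to $A$. Hence $\mathcal T^1_{U,p}\otimes J$ acts freely on the isomorphism classes of flat liftings of the trivial deformation. Thus $w=0$. Q.E.D.

## 2. Hodge theory of the regular part

**(2.1)** Choose a projective resolution $f:M\to X$ which is an isomorphism over $X_{reg}$ and for which $E=f^{-1}(\mathrm{Sing}\,X)$ is a simple normal crossing divisor.

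The manifold $M$ and all strata of $E$ are in class $\mathcal C$, so they have Hodge decompositions. Deligne's argument [De 2] therefore applies. The logarithmic Hodge spectral sequence of $(M,E)$ degenerates at $E_1$, and it defines a mixed Hodge structure on $H^*(X_{reg})$.

Put $K:=Rf_*\Omega^1_M(\log E)$. The next lemma takes the place of the degeneration theorems for Kähler or algebraic varieties in [Oh] and [Ar].

**Lemma (2.2).** *Restriction gives an isomorphism $H^1(M,\Omega^1_M(\log E))\cong\mathbf H^1(U,K)$.*

*Proof.* Let $L:=Rf_*\big(\Omega^{n-1}_M(\log E)(-E)\big)$. By Steenbrink's vanishing theorem [St], $L$ has no cohomology sheaves in degrees $>1$.

In the analytic category this vanishing follows from Saito's direct image theorem for the projective map $f$ ([Sa]). Indeed, $L[1]$ is a graded piece of the de Rham complex of $j_!\mathbf Q^H[n]$, where $j:X_{reg}\to X$. The complex $j_!\mathbf Q[n]$ lies in perverse degrees $\le0$, and the graded de Rham complex of a mixed Hodge module lies in degrees $\le 0$.

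The canonical sheaf of $X$ is trivial, so duality for $f$ gives $K\cong R\mathcal Hom(L,\mathcal O_X)$. Hence
$$R\mathcal H_Z(K)\cong R\mathcal Hom\big(L,R\mathcal H_Z(\mathcal O_X)\big).$$
By (1) this complex lies in degrees $\ge3$. Thus $\mathbf H^1_Z(X,K)=\mathbf H^2_Z(X,K)=0$. Q.E.D.

**Proposition (2.3).** *Put $h:=h^2(X,\mathcal O_X)$. Then:*

(i) $h^0(X_{reg},\Omega^2)=h^2(U,\mathcal O_U)=h$.

(ii) *The map $H^2(M,\mathbf Q)\to H^2(X_{reg},\mathbf Q)$ is surjective.*

(iii) $h^1(U,\Theta_U)\le b_2(X_{reg})-2h$, *with equality if $X$ is terminal.*

*Proof.* By rationality and (1), we have $H^2(M,\mathcal O)=H^2(X,\mathcal O)=H^2(U,\mathcal O)$. By (A),
$$H^0(M,\Omega^2)=H^0(M,\Omega^2(\log E))=H^0(X_{reg},\Omega^2).$$
Hodge symmetry on $M$ now gives (i).

These equalities also show that $F^2H^2(X_{reg})$ lies in the weight 2 part, which is the image of $H^2(M)$. So the Hodge types $(2,1)$ and $(2,2)$ do not occur in $H^2(X_{reg})$. By symmetry neither does $(1,2)$. This proves (ii).

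The degeneration gives $h^1(M,\Omega^1(\log E))=b_2(X_{reg})-2h$. By (A) and contraction with $\omega$, we have $\mathcal H^0(K)=j_*\Omega^1_{X_{reg}}\cong\Theta_X$. The edge map $H^1(U,\mathcal H^0(K))\to\mathbf H^1(U,K)$ is injective, and it is bijective when $U$ is smooth. Now (iii) follows from Lemma (2.2). Q.E.D.

Combining (2), Lemma (1.3) and Proposition (2.3), we obtain
$$\dim\mathbf T^1_X\le b_2(X_{reg})+m-2h.\tag{3}$$

## 3. Maximal models

**(3.1)** A *terminal model* of $X$ is a proper crepant bimeromorphic map $\pi:Y\to X$ with $Y$ terminal. Such a $Y$ is again a compact symplectic variety in class $\mathcal C$, and $h^2(Y,\mathcal O_Y)=h$. We write $V:=Y_{reg}$. By (B), $Y\setminus V$ has codimension $\ge4$.

**Definition.** A class $\alpha\in H^2(Y,\mathbf Q)$ is *$\pi$-ample* if, locally over $X$, a positive multiple of $\alpha$ is the first Chern class of a $\pi$-ample line bundle. A terminal model is *maximal* if it has a $\pi$-ample class and $H^2(Y,\mathbf Q)\to H^2(V,\mathbf Q)$ is surjective.

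We do not require $\alpha$ to be of type $(1,1)$.

**Lemma (3.2).** *Let $\pi:Y\to X$ be a terminal model. Then:*

(i) $\pi^{-1}(U)=\tilde U$.

(ii) *$V\setminus\tilde U$ has codimension $\ge2$ in $V$.*

(iii) $b_2(V)\ge b_2(X_{reg})+m$.

*Proof.* (i) A crepant modification is an isomorphism over $X_{reg}$. Over a Darboux chart, the Hamiltonian vector fields of the coordinates of $\mathbf C^{n-2}$ lift to commuting vector fields on $Y$. Their flows exhibit $Y$ as a product $S'\times\mathbf C^{n-2}$ there. The surface $S'$ is terminal and crepant over $S$, so $S'=\tilde S$.

(ii) Suppose that a prime divisor $D\subset Y$ is mapped into $Z$. By (A), the restriction of $\pi^*\omega$ to a dense open subset of $D$ is pulled back from the regular part of $\pi(D)$. So its rank is at most $n-4$. But a symplectic form has rank $n-2$ on a hypersurface, a contradiction.

(iii) The bimeromorphic map $V\dashrightarrow M$ is holomorphic outside an analytic subset of codimension $\geq2$. Removing such a subset from a manifold does not change $H^2$. Hence $H^2(V,\mathbf Q)\to H^2(X_{reg},\mathbf Q)$ is surjective by Proposition (2.3)(ii).

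Its kernel contains the classes of the $m$ exceptional divisors. These are linearly independent, as one sees by intersecting them with the exceptional curves of the surfaces $\tilde S$. Q.E.D.

**Proposition (3.3).** *$X$ has a maximal model.*

*Proof.* We use the analytic version of [BCHM], proved in [Fn] (see also [D-H-P]). Locally on the base of a projective bimeromorphic map, it provides the minimal model program with scaling and the finite generation of klt adjoint algebras. It also gives the local finite generation of $\bigoplus_{k\geq 0}\mathcal O(kD)$ for a Weil divisor $D$ on a klt space.

*Step 1: a terminal model.* Let $H$ be an $f$-ample line bundle on $M$. For a small rational $\epsilon>0$, put
$$Y:=\mathrm{Projan}\bigoplus_k f_*\mathcal O_M\big(k(K_M+\epsilon H)\big),$$
where $k$ runs over the multiples of a sufficiently divisible integer. This space is projective over $X$. We claim that it is a terminal model. Since $X$ is compact, it is enough to check this near each point of $X$ for all sufficiently small $\epsilon$.

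Near such a point, the program with scaling of $H$ ends with a terminal minimal model $Y'$. It is crepant over $X$ by the negativity lemma. For small $\epsilon$ the transform of $K_M+\epsilon H$ is relatively semi-ample on $Y'$, and it defines a map $Y'\to Y$.

Let $D$ be the transform on $M$ of a prime divisor of $Y'$, and write
$$K_M+\epsilon H=\left(K_M+\tfrac\epsilon2H\right)+\tfrac\epsilon2H .$$
A multiple of the first summand is relatively free at a general point of $D$, and the second summand is relatively ample. So $D$ is not contracted on $Y$. Thus $Y'\to Y$ is small, and the claim follows.

*Step 2: local divisors.* Let $Y$ be any terminal model, and let $Y_0\subset Y$ be a contractible Stein open set with regular part $V_0$. By (1) we have $H^1(V_0,\mathcal O)=H^2(V_0,\mathcal O)=0$. By normality every unit on $V_0$ has a logarithm. The exponential sequence therefore gives
$$H^1(V_0,\mathbf Z)=0,\qquad \mathrm{Pic}(V_0)\cong H^2(V_0,\mathbf Z).$$
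The first equality and the Leray spectral sequence of $j:V\to Y$ yield an exact sequence
$$0\to H^2(Y,\mathbf Q)\to H^2(V,\mathbf Q)\to H^0(Y,R^2j_*\mathbf Q),\tag{4}$$
and likewise for open subsets of $Y$. So a class on $V$ which extends locally to $Y$ extends globally and uniquely.

*Step 3: enlarging $H^2$.* Suppose that $Y$ has a $\pi$-ample class $\alpha$, and that some $\beta\in H^2(V,\mathbf Z)$ does not extend rationally to $Y$.

On each $V_0$, the class $\beta$ is the Chern class of a line bundle, unique up to isomorphism. As $Y_0\setminus V_0$ has codimension $\ge3$, this bundle extends to a coherent reflexive sheaf $\mathcal L$ on $Y_0$ ([Si]). The space $\mathrm{Projan}\bigoplus_k\mathcal L^{[k]}$ is a small modification of $Y_0$ which depends only on $\beta$. These modifications glue to a small proper map $\rho:Y^+\to Y$. In particular $Y^+$ is a terminal model.

The complement of $V$ in $Y^+_{reg}$ has codimension $\ge2$, so the two manifolds have the same $H^2$. Locally over $Y$, a multiple of $\beta$ is the class of a $\rho$-ample line bundle. By (4), $\beta$ extends to a $\rho$-ample class on $Y^+$. By compactness, $N\rho^*\alpha+\beta$ is ample over $X$ for $N\gg0$.

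Inside the finite-dimensional space $H^2(V,\mathbf Q)$, the subspace $H^2(Y^+,\mathbf Q)$ strictly contains $H^2(Y,\mathbf Q)$. After finitely many repetitions of this step we reach a maximal model. Q.E.D.

## 4. Deformations of a maximal model

In this section $Y$ is a maximal model, and $\omega$ also denotes its symplectic form. For a flat deformation $Y_A$ over an Artin local ring $A$, let $V_A$ be the induced deformation of $V$.

**Lemma (4.1).** *Let $p+q=2$. Then $H^q(V_A,\Omega^p_{V_A/A})$ has length $l(A)\,h^q(V,\Omega^p_V)$, and it surjects onto the corresponding group over any quotient of $A$. Every relative 2-form on $V_A$ is closed. In particular, $\omega$ lifts to a relative symplectic form $\omega_A$.*

*Proof.* We use the length argument of [De 1]. Proposition (2.3), applied to $Y$, says that
$$\sum_{p+q=2}h^q(V,\Omega^p_V)=b_2(V).$$
The relative de Rham complex resolves the constant sheaf $A$. Hence
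$$l(A)\,b_2(V)\le\sum_{p+q=2}l\big(H^q(\Omega^p_{V_A/A})\big)\le l(A)\sum_{p+q=2}h^q(\Omega^p_V),$$
and both inequalities are equalities.

The first equality shows that all differentials of the spectral sequence issuing from total degree 2 vanish. In particular 2-forms are closed. The second gives the lengths. For a small extension $A\to A'$, the lengths in the exact sequence
$$H^q(\Omega^p_V)\to H^q(\Omega^p_{V_A/A})\to H^q(\Omega^p_{V_{A'}/A'})$$
then force the last map to be surjective. Q.E.D.

**Proposition (4.2).** *$\mathrm{Def}(Y)$ is smooth of dimension $b_2(V)-2h$, and the Kuranishi family of $Y$ is locally trivial.*

*Proof.* By flatness, (1) also holds for $\mathcal O_{Y_A}$. So the module of first order deformations of $Y_A$ over $A$ is
$$\mathrm{Ext}^1(\Omega^1_{Y_A/A},\mathcal O_{Y_A})\cong H^1(V_A,\Theta_{V_A/A})\cong H^1(V_A,\Omega^1_{V_A/A}),$$
where the last isomorphism is given by $\omega_A$. Lemma (4.1) now gives the $T^1$-lifting property. Hence $\mathrm{Def}(Y)$ is smooth ([Kw], [F-M]). Its dimension is given by Proposition (2.3)(iii).

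For local triviality we use periods, as in [K-V]. Let $V_0\subset Y_0$ be as in Step 2 of (3.3). Since $Y$ is maximal, the class $[\omega_A]\in H^2(V,A)$ comes from $Y$. It therefore vanishes on $V_0$, and so does $[\omega]$.

We show by induction on $l(A)$ that $(V_A,\omega_A)$ is the constant symplectic deformation over $V_0$. Suppose that this holds over $A'$, where $A\to A'$ is a small extension with kernel $\mathbf C$. Then $(V_A,\omega_A)|_{V_0}$ differs from the constant deformation by an element $\eta\in\mathbf H^2(V_0,\Omega^{\ge1})$.

The image of $\eta$ in $H^2(V_0,\mathbf C)$ is the difference of the classes of the two symplectic forms, which is zero. Since $H^1(V_0,\mathcal O)=0$, the map $\mathbf H^2(V_0,\Omega^{\ge1})\to H^2(V_0,\mathbf C)$ is injective. Hence $\eta=0$.

The trivialization extends over $Y_0$, because $\mathcal O_{Y_A}=j_*\mathcal O_{V_A}$. Thus all infinitesimal deformations of $Y$ are locally trivial. By [F-K], local triviality is represented by a closed analytic subspace of $\mathrm{Def}(Y)$. This subspace contains every infinitesimal neighborhood of the origin, so it is the whole germ. Q.E.D.

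Let $\mathcal Y\to T$ be the Kuranishi family over a small ball $T$. After shrinking $T$, we extend the $\pi$-ample class $\alpha$ to $H^2(\mathcal Y,\mathbf Q)$. The next statement is a version of Fujiki's observation [Fk] that curves disappear under a general deformation of a Kähler symplectic manifold.

**Proposition (4.3).** *For $t$ outside a countable union of proper analytic subsets of $T$, every compact curve $C\subset Y_t$ satisfies $\alpha\cdot C=0$.*

*Proof.* Let $g:\mathcal N\to\mathcal Y$ be a functorial log resolution. By Proposition (4.2) it is, locally on $\mathcal Y$, the product of a resolution of $Y$ with $T$. So $\mathcal N\to T$ is smooth and proper, and we identify the cohomology of each fiber $N_t$ with that of $N:=N_0$.

The Hodge spectral sequence of $N$ degenerates. Hence so does that of $N_t$ for small $t$, and the Hodge numbers are constant. The spaces $F_t:=H^0(N_t,\Omega^2)$ thus form a holomorphic subbundle of $H^2(N,\mathbf C)\times T$. Let $P\subset H^2(N,\mathbf C)$ be the span of all the $F_t$ and their conjugates. We claim that $g^*\alpha\in P$.

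Extend $\omega$ to a holomorphic section $\omega_t\in F_t$. The derivative of $[\omega_t]$ at $0$ in a direction $v\in H^1(V,\Theta_V)$ lies in $P$. Its restriction to $V$ comes from $\mathbf H^2(V,\Omega^{\geq1})$, and its component in $H^1(V,\Omega^1_V)$ is $v\lrcorner\,\omega$. These components fill $H^1(V,\Omega_V^1)$. Moreover $F_0=H^0(V,\Omega^2)$, and $\bar F_0$ maps onto $H^2(V,\mathcal O)$. Hence $P\to H^2(V,\mathbf C)$ is surjective.

It follows that $g^*\alpha+\sum c_i[E_i]\in P$ for some $c_i\in\mathbf C$, where the $E_i$ are the exceptional divisors of $N\to Y$. A curve contracted by $N\to Y$ deforms to every $N_t$, by the local product structure. So its class is annihilated by $P$. Thus $\sum c_iE_i$ is numerically trivial over $Y$. The negativity lemma, applied to its real and imaginary parts, gives $c_i=0$. This proves the claim.

For $\gamma\in H_2(N,\mathbf Z)$ with $g^*\alpha\cdot\gamma\neq0$, the claim shows that
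$$T_\gamma:=\{t\in T;\ F_t\cdot\gamma=0\}$$
is a proper analytic subset of $T$. Now let $C\subset Y_t$ be an irreducible compact curve with $\alpha\cdot C\ne0$. Since $g$ is projective, some irreducible curve in $N_t$ maps onto $C$. If $\gamma$ is its class, then $g^*\alpha\cdot\gamma\ne0$ and $t\in T_\gamma$. Q.E.D.

## 5. Main Results

**(5.1)** Fix a maximal model $\pi:Y\to X$. Since $R\pi_*\mathcal O_Y=\mathcal O_X$, the map $\pi$ extends to the Kuranishi families ([K-M, (11.4)]). We get maps
$$\psi:\mathrm{Def}(Y)\to\mathrm{Def}(X),\qquad \Pi:\mathcal Y\to\mathcal X\times_{\mathrm{Def}(X)}\mathrm{Def}(Y).$$
Let $R_X\to R_Y$ be the corresponding map of complete local rings.

By Lemma (4.1) we can choose a lifting $\hat\omega$ of $\omega$ to the formal family over $R_Y$. It makes this family, and its blow-down, into Poisson deformations. Restricting over the points $p_B$ and using (1.2)(b), we obtain a classifying map
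$$\lambda:\mathrm{Spf}\,R_Y\to\prod_B\mathfrak h_B .$$

**Lemma (5.2).** *The map $(\psi,\lambda)$ is injective on tangent spaces, and $\psi$ is finite.*

*Proof.* Let $v\in H^1(V,\Theta_V)$ be killed by $d\lambda$ and $d\psi$. The first order variation of $[\hat\omega]$ in the direction $v$ defines a section of the local system $R^2\pi_*\mathbf C|_\Sigma$. This section vanishes at each $p_B$, hence everywhere.

By (1.2)(b), the first order deformation of $\tilde U$ given by $v$ is then trivial locally over $U$. So $v|_{\tilde U}$ lies in
$$H^1(U,\pi_*\Theta_{\tilde U})=H^1(U,\Theta_U).$$
Under the injection in (2), this element is $d\psi(v)$. Hence $v|_{\tilde U}=0$. By Lemma (3.2)(ii) the map $H^1(V,\Theta)\to H^1(\tilde U,\Theta)$ is injective, so $v=0$.

It follows that the maximal ideal of $R_Y/\mathfrak m_XR_Y$ is generated by the coordinates of the $\mathfrak h_B$. Over any Artin quotient of this ring, the blow-down is a trivial flat deformation. By Lemma (1.4), all homogeneous $W_B$-invariants of positive degree therefore vanish in $R_Y/\mathfrak m_XR_Y$. So this ring is a quotient of a tensor product of coinvariant algebras, and it has finite length. Q.E.D.

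**Theorem (5.3).** *Let $X$ be a compact symplectic variety in class $\mathcal C$. Then $\mathrm{Def}(X)$ is smooth of dimension $b_2(X_{reg})+m-2h^2(X,\mathcal O_X)$.*

*Proof.* By Lemma (5.2), the inequality (3), Lemma (3.2)(iii) and Proposition (4.2), we have
$$\dim\mathrm{Def}(Y)\le\dim\mathrm{Def}(X)\le\dim\mathbf T^1_X\le b_2(X_{reg})+m-2h\le b_2(V)-2h=\dim \mathrm{Def}(Y).$$
All of these are therefore equalities. In particular the dimension of $\mathrm{Def}(X)$ equals that of its tangent space. Q.E.D.

The proof shows in addition that $\psi$ is surjective, and that the last map in (2) is surjective.

**Theorem (5.4).** *Let $\pi:Y\to X$ be a maximal model. Then:*

(a) *$\psi$ is a finite Galois cover with group $G:=\prod_BW_B^{\Gamma_B}$.*

(b) *The family $\mathcal Y\to\mathrm{Def}(Y)$ is locally trivial.*

(c) *The map $Y_t\to X_{\psi(t)}$ is an isomorphism for $t$ outside a proper analytic subset.*

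*Proof.* (a) We first choose $\hat\omega$ so that it is defined over $R_X$. Both rings are regular of the same dimension, so $R_Y$ is finite and free over $R_X$. The normalized trace $R_Y\to R_X$ sends $1$ to $1$ and $\mathfrak m_Y$ into $\mathfrak m_X$. Applying it to $\hat\omega|_{X_{reg}}$, we get a closed lifting of $\omega$ to the formal deformation of $X_{reg}$ over $R_X$.

The pull-back of this form to $R_Y$ extends over $V$. Indeed, over an Artin quotient $A$ of $R_Y$, the module of relative 2-forms on the deformation of $X_{reg}$ has length at most $h\,l(A)$ by Proposition (2.3)(i). Its submodule $H^0(\Omega^2_{V_A/A})$ already has this length by Lemma (4.1).

With this choice the formal family over $R_X$ is a Poisson deformation. It has a classifying map $\mu$ to $\prod\mathfrak h_B/W_B$, compatible with $\lambda$. Over each Artin quotient, the classifying maps of the germs at the points of $\Sigma$ are locally constant in Darboux charts, because the universal families in (1.2)(b) are products. Hence $\lambda$ and $\mu$ are invariant under monodromy.

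Put $\mathfrak a:=\prod\mathfrak h_B^{\Gamma_B}$. The group $G$ acts on $\mathfrak a$ as a Weyl group, and $\prod(\mathfrak h_B/W_B)^{\Gamma_B}=\mathfrak a/G$ (cf. [Sl, 8.8]; for type $A$ this is immediate from the characteristic polynomial). We obtain a map
$$\mathrm{Spf}\,R_Y\to \mathrm{Spf}\,R_X\times_{\mathfrak a/G}\mathfrak a .\tag{5}$$

By Lemma (1.3), the differential of $\mu:\mathrm{Spf}\,R_X\to\mathfrak a/G$ is the last map in (2), which is surjective. So $\mu$ is smooth, and the target of (5) is smooth of dimension $\dim R_Y$. By Lemma (5.2), the map (5) is an isomorphism.

Thus $G$ acts faithfully on $R_Y$ with ring of invariants $R_X$. This action is convergent, because $\psi$ is finite and a convergent power series ring is algebraically closed in its completion.

(b) This is part of Proposition (4.2).

(c) By base change and Nakayama's lemma, $R\Pi_*\mathcal O_{\mathcal Y}=\mathcal O$ after shrinking $T$. By the exponential sequence, the line bundles which represent multiples of $\alpha$ locally over $X$ then extend to neighborhoods in $\mathcal Y$. Relative ampleness is an open condition. So, shrinking $T$ again, we may assume that $\alpha$ is $\Pi$-ample.

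Every positive-dimensional fiber of $\Pi$ therefore contains a curve $C$ with $\alpha\cdot C>0$. For $t$ as in Proposition (4.3), no such curve lies in $Y_t$. Then $\Pi$ is finite near $Y_t$, and it is an isomorphism there since $\Pi_*\mathcal O=\mathcal O$. Hence the image in $T$ of the exceptional locus of $\Pi$, which is analytic by properness, is a proper subset. Q.E.D.

**Corollary (5.5).** *For a compact symplectic variety $X$ in class $\mathcal C$, the following are equivalent.*

(1) *$X$ has a smoothing by a flat deformation.*

(2) *$X$ has a crepant resolution with a relatively ample class.*

(3) *Every maximal model of $X$ is smooth.*

*If $X$ is Kähler, they are also equivalent to:*

(4) *$X$ has a crepant resolution which is a Kähler manifold.*

*Proof.* (1) $\Rightarrow$ (3): The germ $\mathrm{Def}(X)$ is irreducible by Theorem (5.3). So $X_s$ is smooth for general $s$. Let $Y$ be a maximal model. By Theorem (5.4)(a) and (c), $Y_t$ is smooth for general $t$. By (b), $Y$ is smooth.

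(3) $\Rightarrow$ (2): This follows from Proposition (3.3).

(2) $\Rightarrow$ (1): Such a resolution is a maximal model, and Theorem (5.4)(c) applies.

It remains to compare (2) and (4). Let $\kappa$ be a Kähler form on $X$, and let $\pi:Y\to X$ be a crepant resolution. Since $R^1\pi_*\mathcal O_Y=R^2\pi_*\mathcal O_Y=0$, two things hold near each fiber of $\pi$. Every integral class of degree 2 is the Chern class of a line bundle, and cohomologous closed real $(1,1)$-forms differ by $dd^c$ of a function. In particular $H^2$ of a fiber is of type $(1,1)$. So a real class on $Y$ agrees with its $(1,1)$-part near each fiber.

If $Y$ is Kähler, choose a rational class whose $(1,1)$-part is a Kähler class. By the preceding remarks it is $\pi$-ample.

Conversely, let $\alpha$ be $\pi$-ample, and let $\theta$ be a closed real $(1,1)$-form representing its $(1,1)$-part. There are a finite open cover $\{X_i\}$ of $X$ and smooth functions $\varphi_i$ on $\pi^{-1}(X_i)$ with $\theta+dd^c\varphi_i>0$. Take a partition of unity $\{\chi_i\}$ on $X$ subordinate to this cover. The form $\theta+dd^c\sum(\chi_i\circ\pi)\varphi_i$ is positive on the kernel of $d\pi$. Adding a large multiple of $\pi^*\kappa$ gives a Kähler form on $Y$. Q.E.D.
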